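\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\def\epsilon{\varepsilon}

\title[The parametrised UBC beyond tori]
      {The parametrised uniform boundary condition\\ beyond tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fauser and L\"oh proved the uniform boundary condition for the
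  parametrised singular chain complexes of tori with respect to
  essentially free actions. We prove it for all aspherical spaces with
  countable amenable fundamental group, with the optimal constant, and
  we determine to a large extent when asphericity and freeness are
  needed. Instead of asphericity, it suffices that some infinite
  subgroup acts nilpotently on the higher homotopy groups. For finite
  complexes with infinite cyclic fundamental group, this condition is
  also necessary. For nilpotent spaces with finitely generated infinite
  fundamental group, we characterise the actions for which the uniform
  boundary condition holds. With integer coefficients, it fails already
  for the circle, in every degree at least~$2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A normed chain complex satisfies the \emph{uniform boundary condition}
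in degree~$n$, or \emph{$n$-UBC}, if every $n$-boundary has a filling
whose norm is at most a fixed multiple of its own. By the work of
Matsumoto and Morita~\cite{mm}, the real singular chain complex of a
space with amenable fundamental group has this property in all degrees.

Fauser and L\"oh~\cite{fl} studied integral analogues, in particular
for the parametrised chain complex
\[ C_*(M;\alpha) = L^\infty(X;\Z) \otimes_{\Z\Gamma} C_*(\widetilde M;\Z)
\]
of a probability measure preserving
action~$\alpha = \Gamma \curvearrowright (X,\mu)$
of~$\Gamma = \pi_1(M)$. They established UBC if $M$ is a torus and
$\alpha$ is essentially free~\cite[Theorem~1.3]{fl}. For other
aspherical spaces with amenable fundamental group, they obtained
efficient fillings only for boundaries with constant integer
coefficients, either in~$C_*(M;\alpha)$ or in finite
coverings~\cite[Theorems~1.4 and~1.2]{fl}. Our main result treats all
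amenable groups, all parametrised boundaries, and many non-aspherical
spaces:

\begin{thm}[parametrised UBC for amenable groups]\label{thm:main}
  Let $M$ be a space with countable amenable fundamental
  group~$\Gamma$, let $\alpha$ be an essentially free standard
  $\Gamma$-space, and let $n \in \N$.
  \begin{enumerate}
  \item Suppose that $\pi_k(M) = 0$ for~$2 \leq k \leq n$. Then, for
    every null-homologous cycle~$c \in C_n(M;\alpha)$ and
    every~$\epsilon > 0$, there is a chain~$b \in C_{n+1}(M;\alpha)$ with
    \[ \partial b = c \quad\text{and}\quad |b|_1 \leq (1+\epsilon) \cdot |c|_1.
    \]
    If $n \geq 1$ and $M$ contains an arc, no constant smaller than~$1$
    has this property.
  \item If some infinite subgroup of~$\Gamma$ acts nilpotently on
    $\pi_2(M),\dots,\pi_n(M)$, then $C_*(M;\alpha)$ satisfies $n$-UBC.
  \item If $n \leq 2$, then $C_*(M;\alpha)$ always satisfies $n$-UBC.
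  \end{enumerate}
\end{thm}

Here, a \emph{space} is path-connected, locally path-connected, and has
a universal covering. An action on a group is \emph{nilpotent} if there
is a finite central series of invariant subgroups with trivial action
on the successive quotients. The range in part~(3) is sharp
(Example~\ref{exa:wedge}). The theorem also holds for fillings in
finite coverings, along every residual chain
(Corollary~\ref{cor:stable}). For most amenable groups, the hypothesis
of part~(2) follows from finite generation alone:

\begin{cor}[finitely generated homotopy groups]\label{cor:fg}
  In the situation of Theorem~\ref{thm:main}, suppose that
  $\pi_2(M),\dots,\pi_n(M)$ are finitely generated abelian groups and
  that $\Gamma$ has no finitely generated abelian subgroup of finite
  index. Then $C_*(M;\alpha)$ satisfies $n$-UBC.
\end{cor}

In two situations, we obtain conditions that are both necessary and
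sufficient. Recall that a space is \emph{nilpotent} if its fundamental
group acts nilpotently on all homotopy groups, including on itself by
conjugation. Tori, nilmanifolds, and connected Lie groups are examples.

\begin{thm}[parametrised UBC for arbitrary actions]\label{thm:nil}
  Let $M$ be a nilpotent space with finitely generated infinite
  fundamental group~$\Gamma$, let $\alpha$ be any standard
  $\Gamma$-space, and let $n \geq 2$. Then $C_*(M;\alpha)$ satisfies
  $n$-UBC if and only if almost every orbit of~$\alpha$ is infinite.
\end{thm}

\begin{thm}[parametrised UBC for infinite cyclic groups]\label{thm:cyclic}
  Let $M$ be a finite connected CW-complex with~$\pi_1(M) \cong \Z$ and
  let $\alpha$ be an essentially free standard $\Z$-space. Then
  $C_*(M;\alpha)$ satisfies UBC in every degree if and only if some
  finite covering space of~$M$ is nilpotent.
\end{thm}

For the trivial action, we are led to the integral singular chain
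complex. Fauser and L\"oh asked whether it satisfies UBC for aspherical
spaces with amenable fundamental group~\cite[Question~9.4]{fl}. A
negative answer for the $2$-torus in degree~$2$ follows from the result
of Bertolotti and Frigerio that Anosov maps have positive integral
filling volume~\cite{bf1,bf2}; Bertolotti and Hadziosmanovic extended
this to tori of higher dimension~\cite{bh}. We show that the failure is
much more widespread and includes the circle:

\begin{thm}[integral UBC]\label{thm:int}
  \hfil
  \begin{enumerate}
  \item If $M$ is a space with~$H_1(M;\Q) \neq 0$, then $C_*(M;\Z)$
    fails $n$-UBC for every~$n \geq 2$.
  \item Let $M$ be a connected CW-complex of finite type with
    elementary amenable fundamental group. Then $C_*(M;\Z)$ satisfies
    UBC in every degree if and only if $\pi_k(M)$ is finite for
    all~$k \geq 1$.
  \end{enumerate}
\end{thm}

The positive results build on the lifting and filling strategy
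of~\cite[Section~6]{flps} and~\cite{fl}. Our proof has three steps:
\begin{enumerate}
\item By hyperfiniteness, a parametrised boundary can be cut into
  ordinary boundaries in a covering space at almost no cost (cutting
  lemma). In the aspherical case, these can be coned off.
\item By recurrence, many translates of the same boundary can be
  collected at one point of the parameter space (recurrence lemma).
\item Up to a controlled error, the resulting sum is divisible by a
  prescribed integer (nilpotence lemma). Therefore, rational fillings
  become available.
\end{enumerate}
The negative results come from cup products. We do not obtain a
characterisation for all spaces with amenable fundamental group;
Question~\ref{q:open} describes the simplest case that we leave open.

\subsection*{Applications}

The same estimate shows that integral foliated simplicial volume
vanishes for many non-aspherical manifolds.

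\begin{cor}[vanishing]\label{cor:ifsv}
  Let $M$ be an oriented closed connected $d$-manifold with amenable
  fundamental group~$\Gamma$. Suppose that some infinite subgroup
  of~$\Gamma$ acts nilpotently on~$\pi_2(M),\dots,\pi_{d-1}(M)$. Then
  the $\alpha$-parametrised simplicial volume of~$M$ is zero for every
  essentially free standard $\Gamma$-space~$\alpha$. If $\Gamma$ is
  residually finite, then the stable integral simplicial volume of~$M$
  is zero as well.
\end{cor}

The aspherical case is due to Frigerio, L\"oh, Pagliantini, and
Sauer~\cite{flps} and was generalised to small amenable covers by
L\"oh, Moraschini, and Sauer~\cite{lms}. The closest precedent for the
role of nilpotence is the vanishing of the integral filling volume of
unipotent maps of tori~\cite{bf2,bh}.

\subsection*{Organisation of this article}

We fix notation in Section~\ref{sec:nch} and prove the three lemmas in
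Section~\ref{sec:lemmas}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:fg} are derived in Section~\ref{sec:amenable}.
Sections~\ref{sec:int}, \ref{sec:nil}, and~\ref{sec:cyclic} contain the
proofs of Theorems~\ref{thm:int}, \ref{thm:nil}, and~\ref{thm:cyclic},
respectively. Corollary~\ref{cor:ifsv} is proved in
Section~\ref{sec:ifsv}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normed chain complexes}\label{sec:nch}

\subsection{The uniform boundary condition}

A number~$K > 0$ is an \emph{$n$-UBC constant} for a normed chain
complex if every $n$-boundary~$c$ has a filling of norm at
most~$K \cdot |c|$. Such constants pass to retracts under chain maps of
norm at most~$1$. Their existence is invariant under chain homotopy
equivalences whose maps and homotopies are bounded in each degree.

We write $C_*(Y) := C_*(Y;\Z)$ and use the $\ell^1$-norm~$|\cdot|_1$
given by the singular simplices. For a boundary~$z \in C_n(Y)$, let
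$\fil(z)$ be the least norm of an integral filling of~$z$.

\begin{thm}[{\cite{mm}, \cite[Corollary~3.3]{fl}}]\label{thm:mm}
  If $Y$ is any path-connected topological space with amenable
  fundamental group, then $C_*(Y;\R)$ satisfies UBC in every degree.
\end{thm}

Among the real fillings of an integral boundary that are supported on a
given finite set of simplices, the rational ones are dense. Hence, if
$K_0$ is larger than some $n$-UBC constant of~$C_*(Y;\R)$, then every
boundary~$z \in C_n(Y)$ satisfies
\begin{equation}\label{eq:rat}
  \fil(q \cdot z) \leq K_0 \cdot q \cdot |z|_1
  \quad\text{for some~$q \in \N_{>0}$.}
\end{equation}

\subsection{The parametrised $\ell^1$-norm}

A \emph{standard $G$-space} is a measure preserving action of a
countable group~$G$ on a standard Borel probability space~$(X,\mu)$.
The group acts on~$L^\infty(X;\Z)$ by~$(f \cdot g)(x) := f(gx)$. The
norm of a parametrised chain~$\sum_j f_j \otimes \sigma_j$, with
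the~$\sigma_j$ in distinct orbits, is $\sum_j \int_X |f_j| \,d\mu$. All
coverings are connected.

\begin{setup}\label{setup}
  Let $Y \to M$ be a regular covering with countable deck group~$G$ and
  let $\alpha = G \curvearrowright (X,\mu)$ be an essentially free
  standard $G$-space. Letting $\pi_1(M)$ act through~$G$, we have
  \[ C_*(M;\alpha) = L^\infty(X;\Z) \otimes_{\Z G} C_*(Y).
  \]
\end{setup}

A \emph{lift} of a parametrised chain is a preimage
in~$L^\infty(X;\Z) \otimes_\Z C_*(Y)$. We regard lifts as measurable
maps~$\beta \colon X \to C_*(Y)$ with finitely many values, normed
by~$|\beta|_1 := \int_X |\beta(x)|_1 \,d\mu$. The projection
to~$C_*(M;\alpha)$ does not increase norms, and every chain has a lift
of the same norm. The kernel of the projection is generated by the
elements
\begin{equation}\label{eq:rel}
  \chi_A \otimes \sigma - \chi_{gA} \otimes g\sigma,
\end{equation}
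where $A \subset X$ is measurable, $\sigma$ is a singular simplex, and
$g$ runs through a generating set of~$G$. For~$b \in C_{n+1}(M;\alpha)$,
we put
\[ \nu(b) := \inf \Bigl| b - \sum_i \chi_{A_i} \otimes y_i \Bigr|_1,
\]
where the infimum is taken over all finite families of measurable
sets~$A_i$ and cycles~$y_i \in C_{n+1}(Y)$. Then $\nu$ is subadditive,
$\nu(b) \leq |b|_1$, and
\begin{equation}\label{eq:nu}
  \nu(\chi_A \otimes w) \leq \mu(A) \cdot \fil(\partial w)
  \quad\text{for all~$w \in C_{n+1}(Y)$.}
\end{equation}
If $\nu(b) \leq K \cdot |\partial b|_1$ for all~$b$, then every number
larger than~$K$ is an $n$-UBC constant for~$C_*(M;\alpha)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cutting, recurrence, and nilpotence lemmas}\label{sec:lemmas}

\subsection{The cutting lemma}

Over an amenable group, a chain can be lifted almost without enlarging
its boundary.

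\begin{lem}[cutting lemma]\label{lem:cut}
  In Setup~\ref{setup}, let $G$ be amenable and let $\epsilon > 0$.
  Then every~$b \in C_{n+1}(M;\alpha)$ has a lift~$\beta$ with
  $|\partial \beta|_1 \leq |\partial b|_1 + \epsilon$.
\end{lem}

\begin{proof}
  Choose a lift~$\widetilde b$ of~$b$ and a lift~$\widetilde c$
  of~$\partial b$ with~$|\widetilde c|_1 = |\partial b|_1$. Then
  $a := \partial \widetilde b - \widetilde c$ is a signed sum of, say,
  $m$~elements of the form~\eqref{eq:rel}. Let $S \subset G$ be the
  finite set of group elements that occur in them.

  By the theorem of Ornstein and Weiss~\cite{ow}, the orbit relation
  of~$\alpha$ is, up to a null set, an increasing union of Borel
  equivalence relations with finite classes. Let $\delta > 0$. Choosing
  a point in each class of a sufficiently large such relation gives a
  measurable map~$r \colon X \to X$ that preserves orbits and satisfies
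  $\mu\{x \mid r(sx) \neq r(x)\} < \delta$ for all~$s \in S$. By
  freeness, $r(x) = \theta(x) x$ for a measurable
  map~$\theta \colon X \to G$ with
  \[ \mu \bigl\{ x \bigm| \theta(sx) \cdot s \neq \theta(x) \bigr\} < \delta
     \quad\text{for all~$s \in S$.}
  \]
  Changing $\theta$ on a set of sufficiently small measure preserves
  these inequalities, so we may assume that $\theta$ has finite image.
  With $X_g := \theta^{-1}(g)$, define
  \[ T(\chi_A \otimes \sigma) := \sum_{g \in G} \chi_{g (A \cap X_g)} \otimes g\sigma.
  \]
  This is a chain endomorphism of~$L^\infty(X;\Z) \otimes_\Z C_*(Y)$ of
  norm at most~$1$ that maps lifts of a chain to lifts of the same
  chain. It annihilates $\chi_A \otimes \sigma - \chi_{sA} \otimes s\sigma$
  whenever $\theta(sx) \cdot s = \theta(x)$ on~$A$. Hence,
  $|Ta|_1 \leq 2m\delta$, and $\beta := T\widetilde b$ satisfies
  \[ |\partial \beta|_1 \leq |T \widetilde c|_1 + |Ta|_1
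     \leq |\partial b|_1 + 2m\delta. \qedhere
  \]
\end{proof}

\subsection{The recurrence lemma}

The following is a measurable form of Hilbert's cube lemma.

\begin{lem}[recurrence lemma]\label{lem:rec}
  Let $(X,\mu)$ be an essentially free standard $\Lambda$-space of an
  infinite group~$\Lambda$, let $A \subset X$ have positive measure,
  and let $q, D \in \N_{>0}$. Then there are $q$-element
  subsets~$E_1,\dots,E_D \subset \Lambda$ and a set~$B \subset X$ of
  positive measure such that the $q^D$~sets
  $(\lambda_D \cdots \lambda_1)^{-1} B$ with~$\lambda_i \in E_i$ are
  pairwise disjoint subsets of~$A$.
\end{lem}

\begin{proof}
  Let $D = 1$. If we sum $\chi_{\lambda A}$ over at least $q/\mu(A)$
  distinct elements~$\lambda$, the sum is at least~$q$ on a set of
  positive measure. So there is a $q$-element set~$E_1$ such that
  $\bigcap_{\lambda \in E_1} \lambda A$ has positive measure. By
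  freeness, this intersection contains a set~$B$ of positive measure
  whose translates~$\lambda^{-1}B$, $\lambda \in E_1$, are disjoint.
  For~$D > 1$, we repeat the argument with~$B$ in place of~$A$.
\end{proof}

\subsection{The nilpotence lemma}

Nilpotent actions on homotopy groups induce nilpotent actions on
homology. We need a version of this fact on the chain level, with
bounds that do not depend on the group elements.

\begin{lem}[nilpotence lemma]\label{lem:nil}
  For all~$n,r \in \N$, there are $D \in \N_{>0}$ and $K_1 > 0$ with
  the following property. Let $Y \to Z$ be a regular covering with deck
  group~$\Lambda$. Suppose that $\pi_1(Z)$ acts nilpotently on
  $\pi_1(Y),\dots,\pi_n(Y)$, with central series of total length at
  most~$r$. Then, for all cycles~$z \in C_n(Y)$ and
  all~$\lambda_1,\dots,\lambda_D \in \Lambda$, the
  chain~$(\lambda_D - 1) \cdots (\lambda_1 - 1) z$ is a boundary and
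  \begin{equation}\label{eq:nil}
    \fil\bigl( (\lambda_D - 1) \cdots (\lambda_1 - 1) z \bigr) \leq K_1 \cdot |z|_1.
  \end{equation}
\end{lem}

\begin{proof}
  We work with simplicial sets and their normalised chain
  complexes~$N_*$, with the $\ell^1$-norm of the non-degenerate
  simplices. In this proof, \emph{bounded} means bounded in each degree
  by a constant that depends only on~$n$, $r$, and the degree. A chain
  map is \emph{negligible} if it equals~$\partial h + h \partial$ in
  degrees~$\leq n$ for a bounded map~$h$. Negligible maps are closed
  under sums of boundedly many terms and under composition with bounded
  chain maps. A \emph{word of length~$D$} is an
  element~$(\lambda_D - 1) \cdots (\lambda_1 - 1)$ of~$\Z\Lambda$.

  \emph{Decomposition step:} The classifying
  map~$\Sing Z \to B\Lambda$ has homotopy fibre~$Y$. By hypothesis, its
  $n$-th Moore--Postnikov stage is a nilpotent fibration. It can
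  therefore be refined to a
  tower~$Z_r \to \dots \to Z_0 = B\Lambda$ of principal fibrations whose
  fibres are Eilenberg--MacLane spaces~$K(A_i,k_i)$, where $k_i \geq 1$
  and the~$A_i$ are the quotients of the central
  series~\cite[II.4.7]{bk}. We realise these fibrations as twisted
  cartesian products with the standard simplicial abelian
  groups~$F_i = K(A_i,k_i)$, each of which has a single vertex. Pulling
  back~$E\Lambda \to B\Lambda$, we obtain Kan complexes
  \[ Y_0 = E\Lambda, \qquad Y_i = Y_{i-1} \times_{\tau_i} F_i
  \]
  and an $(n+1)$-connected $\Lambda$-map~$p \colon \Sing Y \to Y_r$.
  The twisting functions~$\tau_i$ are $\Lambda$-invariant, and
  $\Lambda$ acts on~$Y_i$ through the first factor.

  We claim that all words of length~$(n+1)^i$ are negligible
  on~$N_*(Y_i)$. For~$i = 0$, this holds because every~$\lambda$ is
  simplicially homotopic to the identity of~$E\Lambda$. For the
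  induction step, write $B := Y_{i-1}$, $F := F_i$, and $\tau := \tau_i$.

  \emph{Perturbation step:} We recall the twisted Eilenberg--Zilber
  theorem~\cite{brown,gugenheim}. The Alexander--Whitney map~$\mathrm{AW}$,
  the shuffle map~$\nabla$, and the Eilenberg--MacLane
  homotopy~$\varphi$ contract $N_*(B \times F)$
  onto~$N_*(B) \otimes N_*(F)$. They are given by universal formulae,
  so they are bounded, equivariant, and compatible with the filtration
  by the skeleta of~$B$. The differential of~$N_*(B \times_\tau F)$
  differs from the untwisted one by
  \[ \delta(x,y) = \bigl(d_0 x, \tau(x) \cdot d_0 y\bigr) - (d_0 x, d_0 y).
  \]
  The map~$\delta$ is bounded and equivariant, and it lowers the
  filtration. Thus, in each degree, the
  series~$S := \sum_{j \geq 0} (-\delta\varphi)^j \delta$ has boundedly
  many non-zero terms. By the perturbation lemma, the maps
  $\mathrm{AW} - \mathrm{AW} S \varphi$, $\nabla - \varphi S \nabla$,
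  and $\varphi - \varphi S \varphi$ contract $N_*(B \times_\tau F)$ onto
  \[ T_* := \bigl( N_*(B) \otimes N_*(F),\ d := \partial_\otimes + \theta \bigr),
     \quad\text{where $\theta := \mathrm{AW} S \nabla$.}
  \]
  All these maps are bounded and equivariant.

  Moreover, $\theta$ lowers the $B$-degree by at least~$2$ (see
  also~\cite{filakovsky}). This is clear for the terms that contain
  $\delta$ twice. In $\mathrm{AW}\, \delta \nabla (x \otimes y)$, only
  the shuffle that first runs through~$x$ can contribute in
  $B$-degree~$|x| - 1$. Its contribution
  is~$d_0 x \otimes (\tau_0 \cdot y - y)$, where $\tau_0$ is the last
  vertex of~$\tau(x)$. This is zero because $F$ has only one vertex.

  \emph{Induction step:} Let $u$ be a word of length~$(n+1)^{i-1}$. By
  induction, $u = \partial h + h \partial$ on~$N_{\leq n}(B)$ with $h$
  bounded. Let $H := h \otimes 1$ on~$T_{\leq n}$ and $H := 0$ in higher
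  degrees. Then
  \[ v := u - dH - Hd
  \]
  is a bounded chain endomorphism of~$T_*$ and $u - v$ is negligible.
  In degrees~$\leq n$, we have $v = -\theta H - H \theta$, so $v$ lowers
  the $B$-degree there. Hence, for $n+1$ such words~$u_0,\dots,u_n$, the
  composition~$v_0 \cdots v_n$ vanishes on~$T_{\leq n}$. Because
  \[ u_0 \cdots u_n - v_0 \cdots v_n
     = \sum_{j=0}^n u_0 \cdots u_{j-1} (u_j - v_j) v_{j+1} \cdots v_n,
  \]
  the word~$u_0 \cdots u_n$ is negligible on~$T_*$, and thus
  on~$N_*(Y_i)$. This proves the claim.

  \emph{Conclusion:} Let $u$ be a word of length~$D := (n+1)^r$. As $p$
  is $(n+1)$-connected, there is a simplicial map~$s$ from the
  $(n+1)$-skeleton of~$Y_r$ to~$\Sing Y$ such that $s \circ p$ is
  simplicially homotopic to the inclusion on the $n$-skeleton. For a
  normalised $n$-cycle~$z$, this homotopy fills $uz - sp(uz)$, and the
  claim provides a filling of~$sp(uz) = s(u\,pz)$. Both fillings have
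  norm at most a bounded multiple of~$|z|_1$. Finally, the natural chain
  homotopy equivalence between $C_*(Y)$ and~$N_*(\Sing Y)$ is bounded,
  which gives~\eqref{eq:nil}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parametrised UBC for amenable groups}\label{sec:amenable}

\subsection{A filling criterion}

\begin{prop}[filling criterion]\label{prop:crit}
  In Setup~\ref{setup}, let $G$ be amenable. Assume one of the
  following:
  \begin{enumerate}
  \item[(a)] The number~$K$ is an $n$-UBC constant for~$C_*(Y)$.
  \item[(b)] There are an infinite subgroup~$\Lambda \subset G$ and
    constants~$K_0, K_1, D$ such that all boundaries~$z \in C_n(Y)$
    satisfy \eqref{eq:rat} and~\eqref{eq:nil}; in this case, put
    $K := K_1 + 2^D K_0$.
  \end{enumerate}
  Then $\nu(b) \leq K \cdot |\partial b|_1$ for all~$b \in C_{n+1}(M;\alpha)$.
\end{prop}

\begin{proof}
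  \emph{Cutting step:} By Lemma~\ref{lem:cut}, for every~$\epsilon > 0$
  we can write $b$ as a finite sum~$\sum_j \chi_{A_j} \otimes w_j$ with
  $\sum_j \mu(A_j) \cdot |\partial w_j|_1 \leq |\partial b|_1 + \epsilon$.
  It therefore suffices to show that
  \begin{equation}\label{eq:goal}
    \nu(\chi_A \otimes w) \leq K \cdot \mu(A) \cdot |\partial w|_1
  \end{equation}
  for all measurable sets~$A$ and all~$w \in C_{n+1}(Y)$. In case~(a),
  this follows from~\eqref{eq:nu}. So we assume~(b) and~$\mu(A) > 0$, and
  we choose $q$ as in~\eqref{eq:rat} for~$z := \partial w$.

  \emph{Recurrence step:} Take $E_1,\dots,E_D$ and $B$ from
  Lemma~\ref{lem:rec}, and let $A' \subset A$ be the union of the
  $q^D$~translates of~$B$. With
  $e_i := \sum_{\lambda \in E_i} \lambda \in \Z\Lambda$, we have
  \[ \chi_{A'} \otimes w = \chi_B \otimes e_D \cdots e_1 w
     \quad\text{in~$C_{n+1}(M;\alpha)$.}
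  \]

  \emph{Filling step:} Expanding the product shows that
  \[ e_D \cdots e_1 = (e_D - q) \cdots (e_1 - q) + q \cdot \psi
  \]
  for an element~$\psi \in \Z\Lambda$ of $\ell^1$-norm at
  most~$2^D q^{D-1}$. The first summand on the right is a sum of
  $q^D$~elements of the form~$(\lambda_D - 1)\cdots(\lambda_1 - 1)$. Hence,
  \[ \fil(e_D \cdots e_1 z)
     \leq q^D K_1 \cdot |z|_1 + 2^D q^{D-1} \cdot \fil(qz)
     \leq q^D K \cdot |z|_1.
  \]
  Since $\mu(A') = q^D \mu(B)$, the estimate~\eqref{eq:nu} shows that
  \eqref{eq:goal} holds for~$A'$.

  \emph{Exhaustion step:} The same argument applies to every subset
  of~$A$ of positive measure. Thus, up to a null set, $A$ is a countable
  disjoint union of sets that satisfy~\eqref{eq:goal}. If $A''$ is what
  remains after removing finitely many of them, then
  $\nu(\chi_{A''} \otimes w) \leq \mu(A'') \cdot |w|_1$, which can be made
  arbitrarily small. This proves~\eqref{eq:goal} for~$A$.
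\end{proof}

\subsection{The optimal constant}

For the lower bound, we use Thurston's smearing
construction~\cite[Chapter~6]{thurston}.

\begin{prop}[lower bound]\label{prop:opt}
  Let $n \geq 1$, let $M$ be a space that contains an arc, and let
  $\alpha$ be a standard $\pi_1(M)$-space. Then every $n$-UBC
  constant~$K$ for~$C_*(M;\alpha)$ satisfies~$K \geq 1$.
\end{prop}

\begin{proof}
  Let $P$ be hyperbolic $(n+1)$-space and let $\R[P^{*+1}]$ be the
  acyclic complex of tuples in~$P$. We choose a bijection from the arc
  to~$P$ and extend it to a map of sets~$M \to P$. Affine simplices in
  the arc define a chain map~$\Z[P^{*+1}] \to C_*(M;\alpha)$.
  Integrating coefficients and recording vertices defines a chain
  map~$C_*(M;\alpha) \to \R[P^{*+1}]$. Both have norm at most~$1$, and
  their composition is the inclusion. Hence, every integral
  cycle~$z \in \Z[P^{n+1}]$ has a real filling of norm at
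  most~$K \cdot |z|_1$.

  The signed volume of geodesic simplices is a continuous
  cocycle~$\vol$ on~$P^{n+2}$ with finite supremum~$V > 0$. It takes the
  same value on all fillings of~$z$, including the cone~$o * z$ from a
  point~$o \in P$. Therefore,
  \[ \vol(o * z) \leq K \cdot V \cdot |z|_1
  \]
  for all integral cycles and, by scaling and density, for all real
  cycles~$z$.

  Let $\epsilon > 0$ and choose points
  with~$\vol(o,x_0,\dots,x_n) > (1-\epsilon) V$. Let $\rho$ be a Borel
  self-map with finite image of a compact ball around~$o$ that contains
  the~$x_j$. Using the Haar probability measure on the
  stabiliser~$O(n+1)$ of~$o$, we define the finite chain
  \[ z := \int_{O(n+1)} \det(g) \cdot \bigl( \rho(g x_0), \dots, \rho(g x_n) \bigr) \,dg.
  \]
  Any $n$ of the points~$x_j$ are fixed by a reflection in~$O(n+1)$, so
  $\partial z = 0$. Moreover, $|z|_1 \leq 1$, and
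  $\vol(o * z) > (1-\epsilon) V$ if $\rho$ is close enough to the
  identity. Thus, $K > 1 - \epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Proposition~\ref{prop:crit} to~$Y := \widetilde M$.

In part~(1), the space~$Y$ is $n$-connected. As
in~\cite[Lemma~4.1]{fl}, we can inductively extend each singular
simplex of dimension~$\leq n$ to a single simplex coning it off to a
base point, compatibly with faces. So $1$ is an $n$-UBC constant
for~$C_*(Y)$ and case~(a) applies. Optimality is
Proposition~\ref{prop:opt}.

In part~(2), let $\Lambda$ be the given subgroup.
Theorem~\ref{thm:mm} yields~\eqref{eq:rat}, and Lemma~\ref{lem:nil}
for~$Y \to Y/\Lambda$ yields~\eqref{eq:nil}. So case~(b) applies.

In part~(3), the degrees~$n \leq 1$ are covered by part~(1). The
integral singular chain complex of a simply connected space satisfies
$2$-UBC~\cite[Remark~9.2]{fl}, so case~(a) applies for~$n = 2$. \qed

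\subsection{Proof of Corollary~\ref{cor:fg}}

Let $V := \bigoplus_{k=2}^n \pi_k(M)$ and let $T$ be its torsion
subgroup. The image of~$\Gamma$ in~$\mathrm{GL}(V/T)$ is virtually
solvable by the Tits alternative. By theorems of Mal'cev, it is then
virtually polycyclic and virtually triangularisable
over~$\mathbb{C}$~\cite{wehrfritz}. Let $\Gamma_0 \subset \Gamma$ be a
subgroup of finite index that acts trivially on~$T$ and has
triangularisable image. The elements of~$\Gamma_0$ with unipotent image
form a normal subgroup~$\Lambda$. It acts nilpotently on~$V$, and
$\Gamma_0/\Lambda$ is finitely generated abelian. If $\Lambda$ were
finite, then $\Gamma$ would have a finitely generated abelian subgroup
of finite index. So $\Lambda$ is infinite and
Theorem~\ref{thm:main}(2) applies. \qed

\subsection{Stable integral UBC}

\begin{cor}[UBC along residual chains]\label{cor:stable}
  Let $M$ and $n$ be as in any part of Theorem~\ref{thm:main}, and let
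  $(\Gamma_j)_{j \in \N}$ be a decreasing sequence of finite index
  normal subgroups of~$\Gamma$ with trivial intersection. Then there is
  a~$K > 0$ such that for every boundary~$c \in C_n(M)$ and all
  sufficiently large~$j$, the full lift~$c_j$ of~$c$
  to~$\widetilde M/\Gamma_j$ satisfies
  \[ \fil(c_j) \leq K \cdot [\Gamma : \Gamma_j] \cdot |c|_1.
  \]
  In the situation of part~(1), every~$K > 1$ has this property.
\end{cor}

\begin{proof}
  Let $\alpha$ be the free action on~$\varprojlim_j \Gamma/\Gamma_j$,
  let $K$ exceed the constant of Proposition~\ref{prop:crit}, and let
  $c = \partial b \neq 0$ with~$b \in C_{n+1}(M)$. Then there are
  cycles~$y_i$ in~$\widetilde M$ and sets~$A_i$ with
  $|b - \sum_i \chi_{A_i} \otimes y_i|_1 < K \cdot |c|_1$. By
  approximation, we may take the~$A_i$ to be open and closed. We obtain
  a filling of~$c$ whose coefficients factor through~$\Gamma/\Gamma_j$
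  for all large~$j$. The chains with such coefficients form a copy
  of~$C_*(\widetilde M/\Gamma_j)$, with the norm divided
  by~$[\Gamma:\Gamma_j]$, in which $c$ corresponds to~$c_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral UBC}\label{sec:int}

\subsection{Cycles that factor through spheres}

All manifolds in this section and in Section~\ref{sec:cyclic} carry a
fixed smooth triangulation with ordered vertices. Thus, continuous maps
send their simplicial chains to singular chains without increasing
norms.

For~$k,r \geq 1$, let $W_r$ be the connected sum of $r$~copies
of~$S^k \times S^k$. Up to homotopy, $W_r$ arises from a wedge of
$2r$~spheres of dimension~$k$ by attaching a $2k$-cell along a sum of
$r$~Whitehead products (a product of commutators if $k = 1$). By
bilinearity, for every~$q \in \Z$ there is a map
\begin{equation}\label{eq:fq}
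  f_q \colon W_2 \to S^k
  \quad\text{with degrees $1,\ q^3,\ q,\ -q^2$ on the four spheres.}
\end{equation}

\begin{prop}[integral obstruction]\label{prop:intobs}
  Let $M_0 \to M$ be a finite regular covering, let $k \geq 1$, and let
  $v \colon S^k \to M_0$ represent a non-zero class in~$H_k(M_0;\Q)$.
  Then $C_*(M)$ fails $2k$-UBC. If $k = 1$ and $M_0 = M$, then $C_*(M)$
  fails $n$-UBC for all~$n \geq 2$.
\end{prop}

\begin{proof}
  For the first claim, let $W := W_2$ and $j := 2$; for the second, let
  $W := (S^1)^n$ and $j := n$. In both cases, $\dim W = jk$ and there
  are $x_1,\dots,x_j \in H^k(W;\Q)$
  with~$\langle x_1 \cup \dots \cup x_j, [W] \rangle \neq 0$. Moreover,
  the pull-backs~$a_f \in H^k(W;\Q)$ of the generator under the
  maps~$f \colon W \to S^k$ do not lie in a finite union of proper
  subspaces. For~$W_2$, this follows from~\eqref{eq:fq}.

  Assume that $C_*(M)$ satisfies $jk$-UBC. For each~$f$, the image
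  in~$M$ of the fundamental cycle of~$W$ under~$v \circ f$ is
  null-homologous, because it factors through~$S^k$. These cycles have
  bounded norm, so they have fillings of bounded norm. Let $G$ be the
  deck group of~$M_0 \to M$. Taking full lifts, we obtain
  chains~$b_f$ in~$M_0$ of bounded norm that fill the image of the
  fundamental cycle under
  \[ G \times W \to M_0, \quad (g,x) \mapsto g \cdot v(f(x)).
  \]
  Let $B_f$ be the semi-simplicial subset of~$\Sing M_0$ generated by
  the simplices of~$b_f$ and the images of all simplices
  of~$G \times W$. The semi-simplicial
  map~$\psi_f \colon G \times W \to B_f$ annihilates the fundamental
  class. Since the size of~$B_f$ is bounded, the maps~$\psi_f$ fall into
  finitely many isomorphism classes under~$G \times W$.

  Choose $\omega \in H^k(M_0;\Q)$ that is non-zero on~$v$, and put
  $\omega_g := \langle \omega, g v \rangle$. The subspace
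  \[ U_f := \bigl\{ x \in H^k(W;\Q) \bigm|
     (\omega_g \cdot x)_{g \in G} \in \psi_f^* H^k(B_f;\Q) \bigr\}
  \]
  contains~$a_f$ and depends only on the isomorphism class of~$\psi_f$.
  Hence, $U_f = H^k(W;\Q)$ for some~$f$. As $\psi_f$ annihilates the
  fundamental class, it follows that
  \[ \sum_{g \in G} \omega_g^j \cdot \bigl\langle x_1 \cup \dots \cup x_j, [W] \bigr\rangle = 0.
  \]
  This is impossible, because $j = 2$ or $G$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}

Part~(1) is contained in Proposition~\ref{prop:intobs}. We prove
part~(2). Induction over Chou's hierarchy~\cite{chou} shows that every
infinite finitely generated elementary amenable group has a finite
index normal subgroup that surjects onto~$\Z$. So, if $\pi_1(M)$ is
infinite, Proposition~\ref{prop:intobs} applies with~$k = 1$. If
$\pi_1(M)$ is finite, then the higher homotopy groups are finitely
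generated. If one of them is infinite, then the rational Hurewicz
theorem for the first such group shows that
Proposition~\ref{prop:intobs} applies to~$M_0 = \widetilde M$.

Conversely, if all homotopy groups are finite, then $\Sing M$ is
simplicially homotopy equivalent to a minimal Kan complex with finitely
many simplices in each dimension. The induced chain homotopy
equivalence is bounded. A complex of finitely generated free abelian
groups with $\ell^1$-norms satisfies UBC, because each boundary operator
has a linear, hence bounded, section on its image. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parametrised UBC for nilpotent spaces}\label{sec:nil}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
  The finitely generated nilpotent group~$\Gamma$ has only countably
  many subgroups. For a subgroup~$H$, let $X_H \subset X$ be the set of
  points with stabiliser~$H$. If $\mu(X_H) > 0$, then the
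  normaliser~$N_H$ has finite index in~$\Gamma$, and $G_H := N_H/H$ acts
  freely on~$X_H$. Up to a null set, $X$ is a countable disjoint union
  of invariant sets~$\Gamma X_H$ of positive measure. With
  $Y_H := \widetilde M/H$, the direct summand of~$C_*(M;\alpha)$
  corresponding to~$\Gamma X_H$ is isometrically isomorphic to
  \begin{equation}\label{eq:piece}
    L^\infty(X_H;\Z) \otimes_{\Z G_H} C_*(Y_H).
  \end{equation}
  After normalising the measure, this is Setup~\ref{setup} for the
  covering~$Y_H \to Y_H/G_H$.

  Suppose that almost all orbits are infinite. Then the groups~$G_H$
  occurring here are infinite. Intersecting a central series of~$\Gamma$
  with~$H$ shows that Lemma~\ref{lem:nil} applies to~$Y_H \to Y_H/G_H$
  with a value of~$r$ that is independent of~$H$. The constant~$K_0$
  in~\eqref{eq:rat} can be chosen independently of~$H$ as well: all
  the~$Y_H$ are retracts of~$\prod_H Y_H$, whose fundamental group is
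  nilpotent, and Theorem~\ref{thm:mm} applies to this product. By
  Proposition~\ref{prop:crit}(b), the complexes~\eqref{eq:piece} have a
  common $n$-UBC constant~$K$. Given a boundary~$c = \partial b$, we use
  efficient fillings on finitely many of the sets~$\Gamma X_H$ and keep
  $b$ on the remainder, whose measure can be made arbitrarily small.
  Hence, $K + 1$ is an $n$-UBC constant for~$C_*(M;\alpha)$.

  Otherwise, $\mu(X_H) > 0$ for some~$H$ of finite index. Then the
  finite group~$G_H$ has a measurable fundamental domain~$A$ in~$X_H$,
  and \eqref{eq:piece} equals~$L^\infty(A;\Z) \otimes_\Z C_*(Y_H)$. A
  filling of~$\chi_A \otimes z$ in this complex is a family of integral
  fillings of~$z$, and its norm is at least~$\mu(A) \cdot \fil(z)$. Thus,
  $n$-UBC for~$C_*(M;\alpha)$ would imply $n$-UBC for~$C_*(Y_H)$. But
  $H$ is an infinite finitely generated nilpotent group, so
  $H_1(Y_H;\Q) \neq 0$. This contradicts Theorem~\ref{thm:int}(1).
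\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parametrised UBC for infinite cyclic groups}\label{sec:cyclic}

Throughout this section, we are in Setup~\ref{setup}
with~$G = \langle t \rangle \cong \Z$. A $\Z[t^{\pm1}]$-module is
\emph{quasi-unipotent} if it is annihilated by~$(t^j - 1)^l$ for
some~$j,l \geq 1$. This property passes to submodules, quotients, and
extensions. A set of integers is \emph{$R$-separated} if distinct
elements differ by at least~$R$.

\subsection{The window lemma}

We first convert parametrised fillings into integral fillings of sparse
sums of translates.

\begin{lem}[window lemma]\label{lem:window}
  Let $K$ be an $n$-UBC constant for~$C_*(M;\alpha)$, let
  $z \in C_n(Y)$ be a boundary, let $\zeta \geq |z|_1$ be positive, and
  let $R \in \N_{>0}$. Then there are a constant~$C$ and a compact
  set~$P_0 \subset Y$ with the following property. For arbitrarily
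  large~$m$, there are an $R$-separated $m$-element set~$F \subset \Z$
  and integral chains~$b, e$ in~$Y$ with
  \[ \partial b = \sum_{i \in F} t^i z + e,
     \qquad |b|_1 \leq 2K\zeta m,
     \qquad |e|_1 \leq C,
  \]
  such that $e$ is supported in the union of two translates of~$P_0$.
\end{lem}

\begin{proof}
  Choose a set~$A$ of positive measure such that
  $A, tA, \dots, t^{R-1}A$ are disjoint. Let $\beta$ be a lift of a
  filling of~$\chi_A \otimes z$ with~$|\beta|_1 \leq K\zeta\mu(A)$. For
  $N \in \N$ and $x \in X$, put
  \[ b(x) := \sum_{i=1}^N t^i \beta(t^{-i}x),
     \qquad
     F(x) := \bigl\{ i \in \{1,\dots,N\} \bigm| t^{-i} x \in A \bigr\}.
  \]
  The difference~$\partial \beta - \chi_A \otimes z$ is a finite signed
  sum of elements~\eqref{eq:rel} with~$g = t$. Under the above
  summation, each of them telescopes to a signed sum of at most the two
  simplices $t\sigma$ and~$t^{N+1}\sigma$. Hence,
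  $e(x) := \partial b(x) - \sum_{i \in F(x)} t^i z$ has the required
  properties, with $C$ and $P_0$ independent of~$N$ and~$x$. Finally,
  \[ \int_X \bigl( 2K\zeta \cdot |F(x)| - |b(x)|_1 \bigr) \,d\mu \geq K\zeta N \mu(A).
  \]
  At a point~$x$ where the integrand is at least~$K\zeta N\mu(A)$, we
  have $|F(x)| \geq N\mu(A)/2$ and $|b(x)|_1 \leq 2K\zeta \cdot |F(x)|$.
\end{proof}

\subsection{Two obstructions}

The first obstruction combines the ``half lives, half dies'' principle
with the pigeonhole argument of Siegel's lemma.

\begin{prop}[rational obstruction]\label{prop:ratobs}
  Let $k \geq 1$ and let $v \colon S^k \to Y$ be a map whose class does
  not generate a quasi-unipotent submodule of~$H_k(Y;\Q)$. Then
  $C_*(M;\alpha)$ fails $2k$-UBC.
\end{prop}

\begin{proof}
  Assume that $K$ is a $2k$-UBC constant. Let $\zeta$ be the number of
  top simplices of~$W := W_2$ and let $y_1,\dots,y_4$ be simplicial
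  cycles representing the four spheres. Let $f \colon W \to Y$ be any
  map for which the image~$z$ of the fundamental cycle is a boundary.
  For any~$R$, we take $F$, $b$, $e$ from Lemma~\ref{lem:window}
  with~$m \geq \max(C,1)$.

  We claim that there is an integer~$L$, depending only on~$K$, $W$, and
  the~$y_j$, and a non-zero vector~$x \in \Z^{F \times \{1,\dots,4\}}$
  with~$|x|_\infty \leq L$ such that
  \[ \Phi(x) := \sum_{i \in F} \sum_{j=1}^4 x_{ij} \cdot t^i f_*(y_j)
  \]
  is rationally null-homologous in~$Y$.

  \emph{Cup product step:} Let $\Sigma$ consist of the
  $(k+1)$-dimensional faces of the simplices of~$b$ and the images of
  the $(k+1)$-simplices of~$W$ under the maps~$t^i f$ with~$i \in F$.
  Then $|\Sigma| \leq C_1 m$, where $C_1$ depends only on~$K$ and~$W$.
  Let $V \subset C_k(Y;\Q)$ be spanned by the boundaries of the
  simplices in~$\Sigma$. Rational $k$-cochains that vanish on~$V$ pull
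  back to simplicial cocycles on~$F \times W$. Their classes form a
  subspace~$U$ of the $4m$-dimensional space~$H^k(F \times W;\Q)$. Two
  such cochains~$u,u'$ satisfy $\langle u \cup u', \partial b \rangle = 0$,
  whence
  \[ \Bigl\langle u \cup u', \sum_{i \in F} t^i z \Bigr\rangle
     = - \langle u \cup u', e \rangle.
  \]
  Each simplex of~$e$ contributes a bilinear form of rank at most~$1$.
  So the non-degenerate cup product form of~$F \times W$ has rank at
  most~$C$ on~$U$. Therefore,
  \[ \dim U - C \leq \dim (U \cap U^\perp) \leq 4m - \dim U,
  \]
  and so $\dim U \leq 3m$. The annihilator of~$U$
  in~$H_k(F \times W;\Q) = \Q^{F \times \{1,\dots,4\}}$
  is~$\Phi^{-1}(V)$, which thus has dimension at least~$m$.

  \emph{Counting step:} Choose $\Sigma' \subset \Sigma$ whose boundaries
  form a basis of~$V$, and consider the integer matrix
  \[ \Z^{F \times \{1,\dots,4\}} \oplus \Z^{\Sigma'} \to C_k(Y),
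     \quad (x,y) \mapsto \Phi(x) - \partial y.
  \]
  If it has $N$~columns, then its rank~$\rho$ is at most~$N - m$. The
  absolute values of its entries sum to at most~$C_2 m$, where
  $C_2 := \sum_j |y_j|_1 + (k+2) C_1$. Choose $\rho$ independent rows,
  with $\ell^1$-norms~$s_1,\dots,s_\rho$. On~$\{0,\dots,L\}^N$, these
  rows jointly take at most
  \[ \prod_{i=1}^\rho (L s_i + 1)
     \leq (L+1)^\rho \cdot \prod_{i=1}^\rho 2^{s_i}
     \leq (L+1)^{N-m} \cdot 2^{C_2 m}
  \]
  values. For~$L \geq 2^{C_2}$, two vectors therefore have the same
  image. Their difference~$(x,y)$ lies in the kernel, and $x \neq 0$
  because $\partial$ is injective on~$\Z^{\Sigma'}$. This proves the
  claim.

  \emph{Conclusion:} We now take $q := L + 1$ and $f := v \circ f_q$,
  with $f_q$ as in~\eqref{eq:fq}; then $z$ is a boundary. The integers
  $c_i := x_{i1} + q^3 x_{i2} + q x_{i3} - q^2 x_{i4}$ are not all zero,
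  since $x \neq 0$ and~$|x|_\infty < q$. They have modulus at
  most~$4q^4$, and $\sum_{i \in F} c_i t^i$ annihilates the class
  of~$v$.

  By hypothesis, all elements of the annihilator of this class
  in~$\Q[t^{\pm 1}]$ vanish at some algebraic number~$\lambda \neq 0$
  that is not a root of unity. By Kronecker's theorem, $\Q(\lambda)$ has
  an absolute value~$\|\cdot\|$, possibly non-archimedean,
  with~$\|\lambda\| > 1$. Let $\kappa$ be the largest
  ratio~$\|c\|/\|c'\|$ for non-zero integers~$c,c'$ of modulus at
  most~$4q^4$. As $L$ does not depend on~$R$, we may choose $R$
  with~$\kappa \cdot \sum_{j \geq 1} \|\lambda\|^{-jR} < 1$. Then the
  highest non-zero term of~$\sum_{i \in F} c_i \lambda^i$ is larger than
  all the others together. So this sum is not zero, a contradiction.
\end{proof}

\begin{prop}[modular obstruction]\label{prop:modobs}
  Let $M$ be a finite CW-complex, let $k \geq 2$, and let $p$ be a
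  prime. Suppose that the class of~$v \colon S^k \to Y$
  in~$H_k(Y;\F_p)$ is not $\F_p[t^{\pm1}]$-torsion. Then $C_*(M;\alpha)$
  fails $(2k-1)$-UBC.
\end{prop}

\begin{proof}
  The cellular $\F_p$-chain complex of~$Y$ is finitely generated and
  free over the principal ideal domain~$\F_p[t^{\pm1}]$. So there is an
  equivariant cellular cocycle with values in this ring that is non-zero
  on~$v$. Taking a suitable coefficient gives a compactly supported
  cohomology class. Thus, we find a compact set~$P \supset v(S^k)$ and a
  singular $\F_p$-cocycle~$\omega$ with~$\langle \omega, v \rangle = 1$
  that vanishes on all simplices in~$Y \setminus P$. Let $\omega_i$ be
  the translate of~$\omega$ supported on~$t^i P$, and choose $\rho \geq 1$
  with~$P \cap t^i P = \emptyset$ for~$|i| \geq \rho$.

  Let $W_r^\circ$ be $W_r$ with one open top simplex removed; it is
  homotopy equivalent to a wedge of $2r$~spheres. We map $W_r^\circ$
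  to~$Y$ by sending the two spheres of the $l$-th summand to
  $t^{2l\rho} v$ and~$t^{(2l+1)\rho} v$, for~$0 \leq l < r$. Let $w$ be
  the image of the relative fundamental cycle and let $z := \partial w$.
  Then $|z|_1 \leq \zeta := 2k+1$. Assuming that $K$ is a $(2k-1)$-UBC
  constant, we apply Lemma~\ref{lem:window} with~$R := 2r\rho$ and put
  \[ b_0 := \sum_{i \in F} t^i w,
     \qquad
     I := F + \{0, 2\rho, \dots, 2(r-1)\rho\}.
  \]
  The set~$I$ is $2\rho$-separated and has $rm$~elements. For a
  $2k$-chain~$a$, consider the matrix
  \[ \Omega(a) := \bigl( \langle \omega_i \cup \omega_{j + \rho}, a \rangle \bigr)_{i,j \in I}.
  \]
  Its rank is at most~$|a|_1$.

  Because $k + 1 < 2k$, simplicial $k$-cocycles on~$W_r^\circ$ are also
  cocycles on~$W_r$. Evaluating their cup product on~$W_r^\circ$ gives
  the cup product form of~$W_r$, up to a form of rank at most~$1$ from
  the missing simplex. Therefore, $\Omega(b_0)$ is the sum of a diagonal
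  matrix with entries~$\pm 1$ and a matrix of rank at most~$m$. So its
  rank is at least~$(r-1) m$.

  The number of~$i$ for which $t^i P$ meets the support of~$e$ is
  bounded by a constant~$C'$ independent of~$m$. Let $i \in I$ be any
  other index and let $j \in I$. The open sets $U := Y \setminus t^i P$
  and $U' := Y \setminus t^{j+\rho} P$ cover~$Y$, so the
  complex~$C_*(Y) / (C_*(U) + C_*(U'))$ is acyclic. The
  cocycle~$\omega_i \cup \omega_{j+\rho}$ descends to this quotient, in
  which $b - b_0$ is a cycle because~$\partial(b - b_0) = e \in C_*(U)$.
  Hence, $\Omega(b)$ and $\Omega(b_0)$ differ in at most $C'$~rows. We
  conclude that
  \[ (r-1) m - C' \leq |b|_1 \leq 2K(2k+1) m
  \]
  for arbitrarily large~$m$. This is false if $r$ was chosen large
  enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclic}}

If a finite covering space of~$M$ is nilpotent, then
Theorem~\ref{thm:main}(2) applies in all degrees.

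For the converse, let $Y := \widetilde M$. We use that a connected
CW-complex is nilpotent if and only if its fundamental group is
nilpotent and acts nilpotently on each homology group of the universal
covering~\cite[II.2.18, II.2.19]{hmr}. Applying this to Postnikov
sections of finite coverings of~$M$, we see: if
$\pi_2(Y),\dots,\pi_k(Y)$ are quasi-unipotent, then so are all homology
groups of the Postnikov section~$P_k Y$, and hence so is~$H_k(Y)$. Only
finitely many~$H_k(Y)$ are non-zero. Therefore, if all~$\pi_k(Y)$ are
quasi-unipotent, then $M$ has a nilpotent finite covering.

Otherwise, let $k \geq 2$ be minimal such that $\pi_k(Y)$ is not
quasi-unipotent. In the exact sequence
\[ H_{k+1}(P_{k-1}Y) \to \pi_k(Y) \to H_k(Y) \to H_k(P_{k-1}Y),
\]
the outer terms are quasi-unipotent. Write $H := H_k(Y)$ and let
$S \subset H$ be the Hurewicz image. Then $H/S$ is quasi-unipotent,
but $S$ is not. Since $M$ is finite, $H$ is a noetherian
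$\Z[t^{\pm1}]$-module. In particular, $H/S$ is finitely generated as an
abelian group.

If $S \otimes \Q$ is not quasi-unipotent, then
Proposition~\ref{prop:ratobs} applies to one of the finitely many
generators of~$S$. So suppose that $S \otimes \Q$ is quasi-unipotent,
and let $T \subset H$ be the $\Z$-torsion. Then $H/T$ is
quasi-unipotent, so $T$ is not; in particular, $T$ is infinite. As a
finitely generated module, $T$ has finite exponent. Thus, $T/pT$ is
infinite for some prime~$p$, and we have inclusions
\[ T/pT \subset H/pH \subset H_k(Y;\F_p).
\]
The image of~$S$ has finite index in~$H/pH$. It is therefore an
infinite finitely generated $\F_p[t^{\pm1}]$-module and contains a
non-torsion element. Now Proposition~\ref{prop:modobs} applies. In both
cases, UBC fails in some degree. \qed

\subsection{Examples and discussion}

\begin{exa}[non-aspherical spaces]\label{exa:wedge}
  Let $M$ be $S^1 \vee S^2$ or the closed
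  manifold~$(S^1 \times S^3) \mathbin{\#} \mathbb{C}P^2$, and let
  $\alpha$ be essentially free. The $2$-sphere generates a free module
  in the homology of~$\widetilde M$ over every field. Hence,
  $C_*(M;\alpha)$ fails $3$-UBC and $4$-UBC. In the proof of
  Proposition~\ref{prop:ratobs}, we may here take $R = 1$, and thus
  $A = X$ in Lemma~\ref{lem:window}. So $4$-UBC fails already for
  boundaries with constant integer coefficients. Fillings in finite
  coverings give fillings over the profinite completion. Therefore,
  asphericity cannot simply be omitted
  from~\cite[Theorems~1.2 and~1.4]{fl} either.
\end{exa}

\begin{exa}[solvable groups]
  Let $M$ be the mapping torus of an Anosov map of the $2$-torus, and
  let $\pi_1(M)$ act through an essentially free action~$\alpha$ of its
  quotient~$\Z$. Then almost all orbits are infinite, but
  $C_*(M;\alpha)$ fails $2$-UBC by Proposition~\ref{prop:ratobs}. So
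  Theorem~\ref{thm:nil} does not extend to aspherical manifolds with
  polycyclic fundamental group.
\end{exa}

For essentially free actions and finitely generated higher homotopy
groups, Corollary~\ref{cor:fg} leaves only virtually abelian
fundamental groups. In rank at least~$2$, our results do not decide the
following:

\begin{question}\label{q:open}
  Let $M$ be a finite complex with~$\pi_1(M) \cong \Z^2$ and finitely
  generated higher homotopy groups, such that no non-trivial subgroup
  of~$\pi_1(M)$ acts nilpotently on all of them. Does $C_*(M;\alpha)$
  satisfy UBC in every degree if $\alpha$ is essentially free?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: integral foliated simplicial volume}\label{sec:ifsv}

The \emph{$\alpha$-parametrised simplicial volume} of an oriented
closed connected manifold~$M$ is the infimum of the norms of the cycles
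in~$C_*(M;\alpha)$ that are homologous to an integral fundamental
cycle. For residually finite fundamental groups, the action on the
profinite completion gives the stable integral simplicial
volume~\cite[Theorem~2.6]{flps}.

\begin{proof}[Proof of Corollary~\ref{cor:ifsv}]
  Let $b \in C_d(M)$ be a fundamental cycle. As in the proof of
  Theorem~\ref{thm:main}(2), Proposition~\ref{prop:crit} applies
  to~$Y = \widetilde M$ and~$n = d - 1$. Because $\partial b = 0$, it
  gives~$\nu(b) = 0$. So there are cycles of the
  form~$b - \sum_i \chi_{A_i} \otimes y_i$ of arbitrarily small norm,
  where the~$y_i$ are $d$-cycles in~$\widetilde M$. The
  manifold~$\widetilde M$ is not compact, so the~$y_i$ are boundaries.
  Hence, these small cycles are homologous to~$b$, which proves the
  first claim. The second claim follows by taking the profinite
  completion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
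\begin{thebibliography}{99}

\bibitem{bf1} F.~Bertolotti, R.~Frigerio. Length functions on mapping
  class groups and simplicial volumes of mapping tori,
  arXiv:2205.10846.

\bibitem{bf2} F.~Bertolotti, R.~Frigerio. Integral filling volume,
  complexity and integral simplicial volume of $3$-dimensional mapping
  tori, arXiv:2303.07730.

\bibitem{bh} F.~Bertolotti, E.~Hadziosmanovic. On the integral
  simplicial volume of cyclic covers of mapping tori, arXiv:2510.11651.

\bibitem{bk} A.K.~Bousfield, D.M.~Kan. \emph{Homotopy limits,
  completions and localizations}, Lecture Notes in Mathematics~304,
  Springer, 1972.

\bibitem{brown} R.~Brown. The twisted Eilenberg--Zilber theorem, in
  \emph{Simposio di Topologia (Messina, 1964)}, Oderisi, 1965.

\bibitem{chou} C.~Chou. Elementary amenable groups, \emph{Illinois
  J.\ Math.}~24, 1980.

\bibitem{fl} D.~Fauser, C.~L\"oh. Variations on the theme of the
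  uniform boundary condition, \emph{J.\ Topol.\ Anal.}~13, 2021.
  arXiv:1703.01108.

\bibitem{filakovsky} M.~Filakovsk\'y. Effective chain complexes for
  twisted products, arXiv:1209.1240.

\bibitem{flps} R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer.
  Integral foliated simplicial volume of aspherical manifolds,
  \emph{Israel J.\ Math.}~216, 2016.

\bibitem{gugenheim} V.K.A.M.~Gugenheim. On the chain-complex of a
  fibration, \emph{Illinois J.\ Math.}~16, 1972.

\bibitem{hmr} P.~Hilton, G.~Mislin, J.~Roitberg. \emph{Localization of
  nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{lms} C.~L\"oh, M.~Moraschini, R.~Sauer. Amenable covers and
  integral foliated simplicial volume, arXiv:2112.12223.

\bibitem{mm} S.~Matsumoto, S.~Morita. Bounded cohomology of certain
  groups of homeomorphisms, \emph{Proc.\ Amer.\ Math.\ Soc.}~94, 1985.

\bibitem{ow} D.S.~Ornstein, B.~Weiss. Ergodic theory of amenable group
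  actions.~I: The Rohlin lemma, \emph{Bull.\ Amer.\ Math.\ Soc.
  (N.S.)}~2, 1980.

\bibitem{thurston} W.P.~Thurston. \emph{The geometry and topology of
  three-manifolds}, lecture notes, Princeton, 1979.

\bibitem{wehrfritz} B.A.F.~Wehrfritz. \emph{Infinite linear groups},
  Springer, 1973.

\end{thebibliography}

\end{document}
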